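\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\hC}{\widehat C}
\newcommand{\ev}{{\rm ev}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Morse trajectory spaces across birth and death]{Smooth structures on Morse trajectory spaces in families, across birth and death of critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct canonical smooth structures with corners on the compactified spaces of finite, half infinite, and infinite gradient flow lines for families of functions in which critical points are born and die. The number of parameters is arbitrary, Morse--Bott critical manifolds are allowed, and the metric is subject only to a transversality condition. Every smooth bundle of closed manifolds over a closed base carries such a family. For generic families the result is sharp: the corner structure does not extend across any singularity more degenerate than birth-death.
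\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\pi:X\to B$ is a smooth fiber bundle with closed fibers over a manifold without boundary, and $n=\dim X$. A \emph{family} $(f,g)$ consists of a smooth function $f:X\to\R$ and a smooth Riemannian metric $g$ on the fibers. Gradients, Hessians, critical points and indices are always taken along the fibers. We write $v=-\nabla f$, denote its flow by $\Psi_t$, and denote its zero set by $C$.

Suppose first that $B$ is a point and $(f,g)$ is Morse--Smale. Wehrheim \cite[Theorem 2.3]{We} proved that the spaces of finite, half infinite, and infinite flow lines become compact smooth manifolds with corners when broken flow lines are added. Her structure is natural, with smooth evaluation maps, if $g$ is Euclidean in Morse coordinates. For other metrics it is transported by a topological conjugacy. Related results are in \cite{BH,Q}, and in \cite{Z} for Morse--Bott functions with a standard metric. One can avoid normal forms by using the reciprocal of the transition time as corner coordinate. This was developed for holomorphic curves and Floer trajectories in \cite{FOOO,L}; see also \cite{CK,PS}, and \cite{J} for a different notion of smoothness. These constructions require the Hessian to be nondegenerate normal to the critical set.

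In families this requirement has to be given up, as one sees by joining two Morse functions with different numbers of critical points. By the work of Igusa \cite{I} and Eliashberg--Mishachev \cite{EM}, it is enough to admit one degenerate singularity.

\begin{dfn}\label{def:gm}
A critical point $p$ is a \emph{Bott point} if $C$ is a submanifold near $p$, the map $\pi|_C$ is a submersion there, and the kernel of the Hessian is the vertical part of $T_pC$. It is a \emph{birth-death point} if there are coordinates $b=(\lambda,\beta)$ on $B$ and fiber coordinates $(x,y,z)$, centered at $p$ and with $\lambda,z\in\R$, in which
\[
f=f_0(b)+\lambda z-\tfrac13z^3+\tfrac12|x|^2-\tfrac12|y|^2 .
\]
The set of birth-death points is denoted by $\Sigma$. We call $f$ \emph{generalized Morse--Bott} if all critical points are of these two kinds, and \emph{generalized Morse} if in addition all Bott points are nondegenerate.
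\end{dfn}

Every nondegenerate critical point is a Bott point. No normal form is imposed on $g$.

Our first goal is Theorem~\ref{thm:main}, which extends Wehrheim's theorem to all generalized Morse--Bott families that satisfy the analogue of the Smale condition. The smooth structure involves no choices, the evaluation maps are smooth, and the faces at which trajectories split are fiber products of trajectory spaces. The closest earlier work that we know is Watanabe's \cite[\S8]{Wa}, which compactifies trajectory spaces over generic one-parameter families, with finite differentiability and specially chosen metrics.

Our second goal is to determine the exact range of such a theorem. It applies to suitable families on every bundle over a closed base (Theorem~\ref{thm:exist}). On the other hand, it fails for every generic family that has any other singularity, whatever the metric (Theorem~\ref{thm:sharp}).

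The global construction uses fiber products of local trajectory spaces, as in \cite{We}. The main new ingredient is the local trajectory space at a birth-death point. The broken and unbroken flow lines of $\dot z=z^2-\lambda$ of positive length, running from $z_0$ to $z_1$, are parametrized by the octant $(u,w,r)\in[0,\infty)^3$ through
\begin{equation}\label{eq:octant}
z_0=r-u(u+w),\qquad z_1=w(u+w)-r,\qquad \lambda=r(r-2uw).
\end{equation}
The three faces correspond to breaking at the upper critical point, at the lower one, and at the degenerate one. For a general metric we can reduce to this equation only on center manifolds, which are not unique and only finitely differentiable. We prove that the resulting charts are nevertheless compatible to every finite order, and then extract a $C^\infty$ atlas.

Section~\ref{sec:results} states the results. Section~\ref{sec:top} contains estimates near critical points and the topology of the trajectory spaces. Section~\ref{sec:local} constructs and compares the local charts, and Section~\ref{sec:global} assembles them. Section~\ref{sec:generic} treats generic families.

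\section{Trajectory spaces, transversality, and corner structures}\label{sec:results}

\subsection{Compactified trajectory spaces}

Let $\cM(X,X)\cong[0,\infty)\times X$ be the space of flow lines $\g:[0,L]\to X$. A \emph{broken} flow line is a sequence $\g=(\g_0,\dots,\g_k)$ of flow lines, $k\ge1$, with
\[
\lim_{t\to\infty}\g_{i-1}(t)=\lim_{t\to-\infty}\g_i(t)=p_i\in C .
\]
Here $\g_0$ is defined on $[0,\infty)$ and $\g_k$ on $(-\infty,0]$, and both may be constant. The \emph{middle} flow lines $\g_1,\dots,\g_{k-1}$ are nonconstant, defined on $\R$, and taken up to time shift. We say that $\g$ is broken at $p_1,\dots,p_k$ and has length $L=\infty$. We write $\g_p$ for the broken flow line with $\g_0\equiv p\equiv\g_1$.

Broken and unbroken flow lines are called \emph{trajectories} and form the set $\bM(X,X)$. By the image of a trajectory we mean the closure of the union of its flow lines. As in \cite{We}, the distance between two trajectories is the Hausdorff distance of their images plus the distance between the numbers $L/(1+L)\in[0,1]$. The initial and final points are denoted by $\ev_-(\g)$ and $\ev_+(\g)$. If $H\subset X$ is a small hypersurface transverse to $v$ through a regular point of $\g$ other than an end point, then $\ev_H$ assigns to trajectories near $\g$ their intersection with $H$.

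Now let $f$ be generalized Morse--Bott. Then $C$ is a manifold and $\Sigma\subset C$ is a closed hypersurface. Cutting $C$ open along $\Sigma$ gives a manifold with boundary $\hC$. Each $p\in\Sigma$ of index $i$ yields two points $p^+,p^-\in\partial\hC$, which are limits of nondegenerate points of index $i+1$ and $i$, respectively. We write $p\in C$ for the point underlying $\hat p\in\hC$.

A flow line that converges to $p\in\Sigma$ in one time direction is \emph{fast} at that end if it converges exponentially or is constant. Otherwise it is \emph{slow}. Let $\g$ be broken at $p$. If $p$ is a Bott point, we say that $\g$ \emph{splits} at $p$. If $p\in\Sigma$, then $\g$ splits at $p^+$ if it arrives fast, and it splits at $p^-$ if it leaves fast. The splittings are ordered along $\g$, with $p^+$ before $p^-$.

We encode an infinite end by attaching a constant flow line. Thus we put
\begin{align*}
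\bM(\hC,X)&=\{(\hat p,\g)\mid \g\text{ splits at }\hat p,\ \ev_-(\g)=p\},\\
\bM(X,\hC)&=\{(\g,\hat q)\mid \g\text{ splits at }\hat q,\ \ev_+(\g)=q\},\\
\bM(\hC,\hC)&=\{(\hat p,\g,\hat q)\mid \g\text{ splits at $\hat p$ and later at }\hat q,\ \ev_-(\g)=p,\ \ev_+(\g)=q\},
\end{align*}
with the topologies induced from $\hC$ and $\bM(X,X)$. At such an end, $\ev_\pm$ denotes the marked point of $\hC$. A splitting is \emph{inner} if it comes strictly after the initial mark and strictly before the final mark, as far as these are present.

\begin{dfn}
The \emph{depth} of a trajectory of positive length is the number of its inner splittings plus the number of points of $\Sigma$ at which it is broken. Trajectories of length zero have depth one.
\end{dfn}

So a passage through a birth-death point contributes $1$, $2$ or $3$ to the depth, according to whether none, one or both of the adjacent ends are fast.

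\subsection{The corner structure}

Let $Z\subset\bM(X,X)$ be the set of trajectories that are broken exactly once. We regard it as the disjoint union of five parts: one for Bott points, and four for the fast and slow possibilities at a birth-death point. We show in Section~\ref{sec:charts} that each part is a smooth manifold, immersed in $X\times X$ by $(\ev_-,\ev_+)$.

\begin{dfn}\label{def:trans}
Let $\g$ be broken $k\geq2$ times. Cut it at one point $q_i$ on each middle flow line into pieces $\g^1,\dots,\g^k\in Z$. We call $\g$ \emph{transverse} if the map
\begin{equation}\label{eq:trans}
\bigoplus_{i=1}^kT_{\g^i}Z\longrightarrow\bigoplus_{i=1}^{k-1}T_{q_i}X,\qquad (a_i)\longmapsto\bigl(\rd\ev_+(a_i)-\rd\ev_-(a_{i+1})\bigr)
\end{equation}
is surjective. Trajectories that are broken at most once count as transverse. The family is transverse if all its trajectories are.
\end{dfn}

Transport by the flow shows that the choice of the $q_i$ does not matter. For a single Morse function, $Z$ is the union over $p\in C$ of the products of the stable and unstable manifolds of $p$, and transversality is the Smale condition.

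We allow the components of a manifold to have different dimensions. As in \cite{J}, the boundary $\partial M$ of a manifold with corners consists of the pairs of a point and a local boundary hypersurface through it. It is again a manifold with corners.

\begin{thm}\label{thm:main}
Let $(f,g)$ be a transverse generalized Morse--Bott family, and let each of $\cU_-,\cU_+$ be $X$ or $\hC$. Then $\bM(\cU_-,\cU_+)$ is proper over $B$. It has the structure of a $C^\infty$ manifold with corners, depending only on $(f,g)$, with the following properties.
\begin{enumerate}
\item The stratum of codimension $k$ consists of the trajectories of depth $k$.
\item The maps $\ev_\pm$ to $\cU_\pm$ and all maps $\ev_H$ are smooth. On $\cM(X,X)$ the structure is that of $[0,\infty)\times X$. Elsewhere, each stratum is locally immersed by $\ev_-$ and $\ev_+$ together with one map $\ev_H$ for each middle flow line.
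\item The pairs of a trajectory and one of its inner splittings form a union of components of $\partial\bM(\cU_-,\cU_+)$. Cutting at the splitting embeds this union smoothly into $\bM(\cU_-,\hC)\times\bM(\hC,\cU_+)$, with image
\[
\bM(\cU_-,\hC)\times_{\hC}\bM(\hC,\cU_+).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
If $B$ is a point and $f$ is Morse, these spaces are disjoint unions of those in \cite{We}, and the depth of a broken trajectory is its number of breakings in the sense of \cite{We}. So Theorem~\ref{thm:main} contains \cite[Theorem 2.3]{We}.

We do not extend the associative gluing maps of \cite{We}. In fact gluing within a fiber is impossible at a birth-death point. If both ends are slow, then $r=0<uw$ in \eqref{eq:octant}, and all nearby unbroken trajectories have $\lambda<0$.
\end{rmk}

\subsection{Existence and sharpness}

The map $\pi|_\Sigma$ is an immersion of codimension one. It has \emph{normal crossings} if, over each point of $B$, the conormal lines of its branches are linearly independent.

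\begin{thm}\label{thm:exist}
Let $B$ be closed. Every bundle $X\to B$ carries a generalized Morse function $f$ for which $\pi|_\Sigma$ has normal crossings. For each such $f$, the metrics that make $(f,g)$ transverse are $C^\infty$-dense.
\end{thm}

A \emph{cusp point} is a critical point with the normal form
\begin{equation}\label{eq:cusp}
f=f_0(b)\pm z^4+\lambda_1z^2+\lambda_2z+\tfrac12|x|^2-\tfrac12|y|^2,\qquad b=(\lambda_1,\lambda_2,\beta).
\end{equation}
We call $f$ \emph{generic} if its critical points are isolated in their fibers, $\pi|_\Sigma$ has normal crossings, and every critical point is nondegenerate, birth-death, or in the closure of the set of cusp points. These conditions hold on a residual set of functions, see Remark~\ref{rmk:generic}. Let $Y\subset\bM(X,X)$ be the set of trajectories that are broken at a critical point of the third kind. Outside $Y$ the depth is defined as before.

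\begin{thm}\label{thm:sharp}
Let $B$ be closed and $f$ generic. The following are equivalent.
\begin{enumerate}
\item $f$ is generalized Morse.
\item For some metric, $\bM(X,X)$ has a structure of manifold with corners whose stratum of codimension one agrees, outside $Y$, with the set of trajectories of depth one.
\end{enumerate}
\end{thm}

The obstruction is topological and uses no condition on the evaluation maps. It concerns the space of trajectories itself. We make no claim about blowups of this space.

\section{Geometry and topology of the trajectory spaces}\label{sec:top}

Fix an integer $m\ge5$. The letter $K$ denotes constants that do not depend on the trajectory.

\subsection{Flow lines near a critical point}\label{sec:box}

We use the following standard result on invariant manifolds \cite{F}, \cite[Chapter 5]{SSTC}. Let $p$ be a zero of a smooth vector field and let $k<\infty$. Cut off the nonlinear part of the field outside a sufficiently small ball. Then there are invariant $C^k$ manifolds $W^{cs}$, $W^{cu}$ and $W^c=W^{cs}\cap W^{cu}$, tangent at $p$ to the center-stable, center-unstable and center subspaces, and $W^c$ contains all zeros near $p$. There are $C^k$ retractions of $W^{cs}$ and $W^{cu}$ onto $W^c$ that commute with the flow, and whose fibers are contracted in forward and backward time, respectively.

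Apply this at any $p\in C$, in a local trivialization of $\pi$, so that the cut off field is still vertical. Then $\pi$ is constant on the fibers of the retractions, and $\pi|_{W^c}$ is a submersion at $p$. Choose coordinates $c=(z,b)$ on $W^c$ with $b=\pi$. Extend $z$ by the retractions to the two transverse manifolds $W^{cs},W^{cu}$, and from there to a neighborhood of $p$. Choose defining functions $y$ for $W^{cs}$ and $x$ for $W^{cu}$. For large $k$ we obtain $C^{m+1}$ coordinates $\xi=(x,y,c)$, centered at $p$, in which $v=(A_-x,A_+y,0)+G(\xi)$ and the components of $G$ satisfy
\begin{equation}\label{eq:normal}
G_x(0,y,c)=0,\qquad G_y(x,0,c)=0,\qquad G_c(x,0,c)=G_c(0,y,c)=:h(c).
\end{equation}
We may take $A_\pm$ diagonal, with $\pm A_\pm\ge3\alpha>0$. The only block of $\rd G(0)$ that can be nonzero is $\partial G_z/\partial b$.

At a Bott point, $C\subset W^c$ have the same dimension, so $h=0$. At a birth-death point, $z$ is a single variable. The $z$-component of $h$ and its first $z$-derivative vanish at $0$. Its second $z$-derivative and its $b$-derivative do not, being nonzero multiples of the corresponding derivatives of $\partial_zf$ in Definition~\ref{def:gm}. By the Morse lemma with parameters we can therefore choose the coordinates on $W^c$ so that $\dot c=h(c)$ reads
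\begin{equation}\label{eq:center}
\dot z=\frac{z^2-\lambda}{\rho(z,b)},\qquad \dot b=0,\qquad b=(\lambda,\beta),
\end{equation}
with a positive $C^m$ function $\rho$.

Put $\delta=\alpha/4m^2$. Use the norm $\max(|x|,|y|,|z|,K|b|)$ with $K$ so large that $\rd G(0)$ has norm less than $\delta/2$. Replace $G$ by $G\circ\chi$, where $\chi$ applies to each coordinate a smooth, compactly supported, $1$-Lipschitz function that has small range and is the identity near $0$. This preserves \eqref{eq:normal}. Now $G$ is defined on $\R^n$, is bounded in $C^m$, and has Lipschitz constant at most $\delta/2$. The new field, still written $v$, agrees with the old one on a neighborhood $N$ of $p$. We call these data a \emph{box of order $m$} at $p$. A box of order $m+1$ is also one of order $m$.

The next lemma is a version of Deng's estimates \cite{D} for Shilnikov's boundary value problem. We include a proof.

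\begin{lem}\label{lem:bvp}
For $|x_0|,|y_1|\le1$, any $c_0$, and $T\ge0$, there is a unique flow line $\xi:[0,T]\to\R^n$ with $x(0)=x_0$, $y(T)=y_1$, $c(0)=c_0$. If $\dot\zeta=h(\zeta)$ and $\zeta(0)=c_0$, then
\begin{equation}\label{eq:decay}
\begin{gathered}
|x(t)|\le e^{-2\alpha t}|x_0|,\qquad |y(t)|\le e^{-2\alpha(T-t)}|y_1|,\\
|c(t)-\zeta(t)|\le Ke^{-\alpha T}|x_0||y_1|.
\end{gathered}
\end{equation}
For $T\geq1$, the map
\[
F=(F_x,F_y,F_c):(x_0,y_1,c_0,T)\longmapsto\bigl(x(T),\,y(0),\,c(T)-\zeta(T)\bigr)
\]
is $C^m$, and its derivatives of order at most $m-1$ are bounded by $Ke^{-\alpha T/2m}$.
\end{lem}

\begin{proof}
Apply variation of constants, from time $0$ for $x,c$ and from time $T$ for $y$. In the norm $\sup_te^{-\delta t}|\xi(t)|$ the three integral operators have norm at most $1/\delta$. So we obtain a contraction with constant $\frac12$, and a unique solution. By the same argument, the linear equation $\dot\eta=\rd v(\xi)\eta+\phi$ with boundary data $\eta^0$ of the same kind has a unique solution, and
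\begin{equation}\label{eq:linear}
\sup|\eta|\le Ke^{\delta T}\bigl(|\eta^0|+\sup|\phi|\bigr).
\end{equation}
Hence the implicit function theorem applies to the equation $y(T)=y_1$ for the unknown $y(0)$, and the solution is $C^m$ in the data.

By \eqref{eq:normal} we have $|G_x|\le\frac\delta2|x|$, $|G_y|\le\frac\delta2|y|$, and $|G_c-h(c)|\le K|x||y|$. The first two inequalities give the bounds on $x$ and $y$. Then $|x||y|\le e^{-2\alpha T}|x_0||y_1|$, and Gronwall's inequality gives the bound on $c-\zeta$.

Let $T\ge1$ and put $\tilde\xi(s)=\xi(Ts)$, so that $\tilde\xi'=Tv(\tilde\xi)$ on $[0,1]$. We claim that a derivative $\eta$ of $\tilde\xi$ of order $j$, $1\le j\le m$, with respect to $(x_0,y_1,c_0,T)$ is bounded by $Ke^{(2j-1)\delta T}$. It solves $\eta'=T(\rd v(\tilde\xi)\eta+\phi)$ with bounded boundary data. For $j=1$ the term $\phi$ is bounded. For $j>1$ it is a sum, with bounded coefficients, of products of lower derivatives. Each product has total order $j-1$, or has total order $j$ and at least two factors. By induction $|\phi|\le Ke^{(2j-2)\delta T}$, and \eqref{eq:linear} proves the claim.

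The claim also applies to $\zeta$, which is the solution with $x_0=y_1=0$. So on a product of unit balls with $[T,T+1]$ we have $\|F\|_{C^0}\le Ke^{-\alpha T}$ and $\|F\|_{C^m}\le Ke^{2m\delta T}$. Interpolation gives
\[
\|F\|_{C^{m-1}}\le K\|F\|_{C^0}^{1/m}\|F\|_{C^m}^{1-1/m}\le Ke^{-\alpha T/m+2m\delta T}=Ke^{-\alpha T/2m}.\qedhere
\]
\end{proof}

Consider next a broken trajectory in $N$. Since $|y|$ grows and $|x|$ decays exponentially, its first flow line has $y=0$, its last one has $x=0$, and its middle ones have both. By \eqref{eq:normal} its $c$-component is a broken trajectory $\zeta$ of $h$. Conversely, $\zeta$ and the values $x_0,y_1$ at the two ends determine a unique broken trajectory.

Thus every trajectory near $p$ is described by $x_0$, $y_1$, and a \emph{center trajectory} $\zeta$ of the same length $T\in[0,\infty]$. Let $c_0,c_1$ be the end points of $\zeta$, and put $F=0$ for $T=\infty$. Then
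\begin{equation}\label{eq:ends}
\ev_-=(x_0,F_y,c_0),\qquad \ev_+=(F_x,y_1,c_1+F_c).
\end{equation}

\subsection{Compactness and continuity}

If $\g$ has length $L$ and $L+s+t>0$, let $\sigma_{s,t}\g$ be the trajectory of length $L+s+t$ obtained by moving the end points of $\g$ along the flow to $\Psi_{-s}(\ev_-\g)$ and $\Psi_t(\ev_+\g)$.

\begin{lem}\label{lem:top}
Suppose that each critical point is a Bott point or is isolated in its fiber. Then $\bM(X,X)$ is proper over $B$. The maps $\ev_\pm$, $\ev_H$ and $(s,t,\g)\mapsto\sigma_{s,t}\g$ are continuous. So are cutting at $H$ and concatenation at a common regular end point.
\end{lem}

\begin{proof}
We work over a compact subset of $B$ and parametrize by the values of $f$, as in \cite{BH,We}. We first show that the diameter of a trajectory tends to zero uniformly with the drop of $f$ along it. Otherwise there are trajectories with drop tending to zero that start at points converging to some $q$ and, after truncation, run inside a fixed small ball about $q$ to its boundary. A Hausdorff limit of their images is connected, lies in one fiber, and has more than one point. It contains no regular point, since near such a point $f$ would drop by a definite amount. So $q$ is not an isolated critical point of its fiber, and hence is a Bott point. We may take the ball inside a box at $q$. Then $x,y\to0$ along the trajectories, and \eqref{eq:decay} with $h=0$ shows that their diameters tend to zero. This is a contradiction.

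Let $\Gamma_\g(a)$ be the point of the image of $\g$ at which $f$ is closest to $a\in\R$. We have shown that the curves $\Gamma_\g$ are equicontinuous. A uniform limit lies in one fiber, is parametrized by $f$ between its end points, and solves $\Gamma'=\nabla f/|\nabla f|^2$ there away from $C$. A fiber has only finitely many critical values. So the limit is the image of a trajectory.

If this image contains no critical point, the lengths $\int|\nabla f(\Gamma_\g(a))|^{-2}\rd a$ converge to its length. If it contains a critical point and some other point, they tend to $\infty$. If it is a single critical point, then it is the image of a trajectory of every length in $[0,\infty]$, and we pass to a subsequence with converging lengths. This proves properness. It also shows that $\Gamma_\g$ depends continuously on $\g$, and that the length depends continuously on the image unless the image is a critical point.

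The continuity statements follow. Indeed, the operations in question evaluate $\Gamma_\g$, restrict it to a continuously varying interval, or take the union of its image with another continuously varying image.
\end{proof}

\section{Local trajectory spaces}\label{sec:local}

\subsection{Center trajectories at a birth-death point}

We extend $\rho$ in \eqref{eq:center} from a neighborhood of $0$ to all $(z,b)$, so that it is bounded in $C^m$ and $\rho\ge\rho_0>0$. For $u,w,r\ge0$ define $z_0,z_1,\lambda$ by \eqref{eq:octant}, put $D=z_1-z_0=(u+w)^2-2r$, and let
\begin{equation}\label{eq:T}
Q(\theta)=\bigl((1-\theta)u-\theta w\bigr)^2+2r\theta(1-\theta),\qquad
T=\int_0^1\frac{\rho(z_0+\theta D,b)}{Q(\theta)}\,\rd\theta\in(0,\infty].
\end{equation}
This form of $Q$ is the Markov--Luk\'acs representation of a quadratic polynomial that is nonnegative on $[0,1]$, see \cite[\S1.21]{Sz}. Expanding gives
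\begin{equation}\label{eq:Q}
Q(\theta)=u^2+2z_0\theta+D\theta^2,\qquad DQ(\theta)=(z_0+\theta D)^2-\lambda.
\end{equation}
In particular
\begin{equation}\label{eq:uw}
Du^2=z_0^2-\lambda,\qquad Dw^2=z_1^2-\lambda.
\end{equation}

\begin{lem}\label{lem:octant}
The parameters $(\beta,u,w,r)$ with $u,w,r\ge0$ correspond bijectively to the trajectories of \eqref{eq:center} of positive length. The trajectory lies over $b=(\lambda,\beta)$, runs from $z_0$ to $z_1$, and has length $T$. It is unbroken if and only if $uwr>0$. The map to $(z_0,z_1,b,T)$ is a homeomorphism onto its image. On $\{uwr>0\}$ the map to $(z_0,b,T)$ is a local $C^m$ diffeomorphism.
\end{lem}

\begin{proof}
The map $(u,w,r)\mapsto Q$ is a diffeomorphism from $(0,\infty)^3$ onto the polynomials of degree at most two that are positive on $[0,1]$. Indeed, one reads off $u,w$ from $Q(0),Q(1)$ and then $r$ from $Q'(0)$, and evaluation at $u/(u+w)$ shows that $r>0$.

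Let $D\ne0$. By \eqref{eq:Q}, positivity of $Q$ means that $z^2-\lambda$ has the sign of $D$ between $z_0$ and $z_1$. This says that a flow line runs from $z_0$ to $z_1$, and \eqref{eq:T} is its length. Here $(z_0,z_1,b)$ are coordinates and $\partial T/\partial z_1\neq0$.

Let $D=0$. Then $\lambda=z_0^2$ and $Q=u^2+2z_0\theta$. As $u^2$ runs through $(\max(0,-2z_0),\infty)$, the number $T$ decreases from $\infty$ to $0$ with negative derivative. So each constant flow line of positive length occurs once. In the coordinates $(z_0,u^2,D,\beta)$ we have $\lambda=z_0^2-Du^2$. At $D=0$ the Jacobian of $(\lambda,T)$ with respect to $(D,u^2)$ is therefore triangular and invertible.

If $uwr=0$, then $Q$ has a zero in $[0,1]$, so $T=\infty$. A broken trajectory is determined by $b$ and its end points. Each one occurs exactly once in the following list.
\[
\begin{array}{l|l|l|l}
\text{parameters}&\lambda&\text{end points}&\text{broken at}\\ \hline
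u=0,\ \ w,r>0&r^2&z_0=r,\ \ z_1=w^2-r&z=r\\
w=0,\ \ u,r>0&r^2&z_0=r-u^2,\ \ z_1=-r&z=-r\\
u=w=0,\ \ r>0&r^2&z_0=r,\ \ z_1=-r&z=r\text{ and }z=-r\\
r=0&0&z_0=-u(u+w),\ \ z_1=w(u+w)&z=0
\end{array}
\]
By Fatou's lemma $T$ is continuous also where it is infinite. Bounds on $z_0,z_1$ bound $Q'$, and a positive lower bound on $T$ bounds $\min Q$. Together they bound $u,w,r$. So the map to $(z_0,z_1,b,T)$, with $T\in(0,\infty]$, is continuous, injective and proper.
\end{proof}

For $\lambda>0$ put $\mu=\sqrt\lambda$ and $\kappa_\pm=2\mu/\rho(\pm\mu,b)$. Then $\pm\kappa_\pm$ is the eigenvalue of $\rd v$ in the $z$-direction at the critical point $z=\pm\mu$. Partial fractions give
\begin{equation}\label{eq:partial}
\frac{\rho}{z^2-\lambda}=\frac1{\kappa_+(z-\mu)}-\frac1{\kappa_-(z+\mu)}+\rho_1(z,b),
\end{equation}
where $\rho_1$ is $C^{m-1}$ on $\{\lambda>0\}$. With $\omega=r-uw+\mu>0$, the equation $\omega(r-uw-\mu)=u^2w^2$ implies $u^2(z_1-\mu)=\omega(z_0-\mu)$ and $w^2(z_0+\mu)=\omega(z_1+\mu)$. Integrating \eqref{eq:partial}, we obtain
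\begin{equation}\label{eq:log}
T=\frac1{\kappa_+}\log\frac\omega{u^2}+\frac1{\kappa_-}\log\frac\omega{w^2}+\int_{z_0}^{z_1}\rho_1\,\rd z\qquad(\lambda>0),
\end{equation}
first for $D\neq0$ and then by continuity for $D=0$.

The next lemma shows that, for small $r$, errors that decay exponentially in $T$ vanish to high order on all three faces of the octant.

\begin{lem}\label{lem:flat}
Let $E(a,T)$ be a $C^{m-1}$ function of auxiliary variables $a$ and large $T$, whose derivatives of order at most $m-1$ are $O(e^{-\nu T})$ for some $\nu>0$. Substitute \eqref{eq:T} for $T$, and extend by zero to $\{uwr=0\}$. The result is $C^{m-1}$ in $(a,\beta,u,w,r)$ for $u,w\le1$ and sufficiently small $r$, wherever it is defined.
\end{lem}

\begin{proof}
Let $r\le r_0\le\frac12$, and put $\Pi=uwr>0$ and $q=\min_{[0,1]}Q$. Evaluation at $0$, $1$ and $u/(u+w)$ gives $q\le\min(u,w,r)\le\Pi^{1/3}$. We have $Q\ge u^2/4$ for $\theta\le u/4$, and $Q\ge w^2/4$ for $1-\theta\le w/4$, and $Q\ge\Pi/8$ otherwise. So $q\ge\Pi^2/8$. By \eqref{eq:T}, the derivatives of $T$ of order $j$, $1\le j\le m$, are $O(q^{-j-1})=O(\Pi^{-4j})$.

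Since $Q'(0)=2z_0\le2r$ and $Q'(1)=2z_1\ge-2r$, we have $|Q'|\le2r$ at a minimum point $\theta_*\in[0,1]$. As $D\le4$, it follows that $Q(\theta)\le q+6r_0|\theta-\theta_*|$ for $|\theta-\theta_*|\le r_0$. Hence
\[
T\ge\frac{\rho_0}{6r_0}\log\frac{6r_0^2}q,\qquad\text{and so}\qquad e^{-T}\le K(r_0)\,\Pi^{\rho_0/(18r_0)}.
\]
The derivatives of the composite function of order at most $m-1$ are $O(e^{-\nu T}\Pi^{-4m})$. For small $r_0$ this is $O(\Pi^2)$, which proves the lemma.
\end{proof}

\subsection{Charts near a critical point}\label{sec:charts}

Fix a box of order $m$ at $p$ and a small $\ep>0$. For a Bott point and a birth-death point, respectively, put
\begin{align*}
P&=\{(x_0,y_1,c_0,\tau)\mid |x_0|,|y_1|,|c_0|<\ep,\ 0\le\tau<\ep\},\\
P&=\{(x_0,y_1,\beta,u,w,r)\mid |x_0|,|y_1|,|\beta|<\ep,\ 0\le u,w<\ep,\ 0\le r<\ep^2/2\}.
\end{align*}
Define $\Phi:P\to\bM(X,X)$ by prescribing $x_0$, $y_1$ and the center trajectory. In the first case the latter is constant at $c_0$ and has length $T=1/\tau$. In the second case it is given by Lemma~\ref{lem:octant}.

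\begin{prp}\label{prp:local}
For small $\ep$, the map $\Phi$ is a homeomorphism onto an open neighborhood of $\g_p$, with the following properties.
\begin{enumerate}
\item The maps $\ev_\pm\circ\Phi$ are $C^{m-1}$, and together they immerse each boundary stratum of $P$.
\item On the interior of $P$, the map $\Phi$ is a $C^m$ diffeomorphism onto an open subset of $\cM(X,X)$.
\item The face $\tau=0$ consists of the broken trajectories. The faces $u=0$ and $w=0$ consist of those that split on the branches $z=\sqrt\lambda$ and $z=-\sqrt\lambda$ of $\hC$, respectively. The face $r=0$ consists of those broken at a point of $\Sigma$.
\end{enumerate}
\end{prp}

\begin{proof}
The function $F$ is $C^{m-1}$ on $P$, by Lemma~\ref{lem:bvp} and, at a birth-death point, Lemma~\ref{lem:flat}. Now (i) follows from \eqref{eq:ends} and the list in the proof of Lemma~\ref{lem:octant}. Property (ii) follows from Lemmas~\ref{lem:bvp} and~\ref{lem:octant}. For (iii) we use the same list. If $r=0$, then along the first flow line $x$ decays exponentially and $\dot z=z^2/\rho$. So this flow line is fast exactly if $z_0=0$, that is, if $u=0$. Likewise the last one is fast exactly if $w=0$.

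By \eqref{eq:decay} there is a compact neighborhood $N'\subset N$ of $p$ such that the center trajectory of each trajectory in $N'$ stays in $N$. The trajectories in $N'$ form a compact set by Lemma~\ref{lem:top}. They are determined by their end points and length, so $(\ev_-,\ev_+,L)$ embeds this set. Let $\mathcal O$ be the open set of trajectories of length greater than $1$ in the interior of $N'$. For small $\ep$ we have $\Phi(P)\subset\mathcal O$, so $\Phi$ is continuous by \eqref{eq:ends}. Conversely, \eqref{eq:ends} shows that $(x_0,y_1,c_0,c_1,T)$ is continuous on $\mathcal O$. By Lemma~\ref{lem:octant} so are the parameters. Hence $\Phi(P)$ is open and $\Phi^{-1}$ is continuous.
\end{proof}

From now on we give $P$ the differentiable structure in which $u,w$ are replaced by the coordinates
\[
\hat u=-1/\log u,\qquad \hat w=-1/\log w .
\]
By \eqref{eq:log} this matches the use of $1/T$ at Bott points. The coordinate $r$ is not changed. Since $u=e^{-1/\hat u}$ is smooth, functions that are $C^j$ in the old coordinates remain so.

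An \emph{elementary chart} of order $m$ is either the manifold $\cM(X,X)$ or a map $\sigma_{s,s}\circ\Phi$ with $s\ge0$. By Lemma~\ref{lem:top} it is a homeomorphism onto an open set. If $\g$ is broken only at $p$, then $\sigma_{-s,-s}\g\to\g_p$ as $s\to\infty$. So $\g$ lies in elementary charts of every order. In each of them the part of $Z$ containing $\g$ is locally a stratum, immersed by $(\ev_-,\ev_+)$. As $m$ is arbitrary, each part of $Z$ is a $C^\infty$ manifold immersed in $X\times X$, as claimed before Definition~\ref{def:trans}.

\subsection{Comparison of the local charts}

\begin{prp}\label{prp:compare}
Let $\g$ have positive length and be broken at most once. Take elementary charts of order $m$ containing $\g$ and $\sigma_{s_0,t_0}\g$. In these charts the map $(s,t,\g')\mapsto\sigma_{s,t}\g'$ is $C^{m-4}$ near $(s_0,t_0,\g)$.
\end{prp}

\begin{proof}
For unbroken $\g$ this follows from Proposition~\ref{prp:local}(ii). Otherwise, after changing $s_0,t_0$, we may assume that the charts are the maps $\Phi,\Phi'$ of two boxes.

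Suppose that $\g$ is broken at a Bott point. In either chart $1/T$ is a $C^{m-1}$ defining function of the boundary near the point in question. For a box at a Bott point this holds by definition. For a box at a birth-death point, say with $u=0$ and $w,r>0$, equation \eqref{eq:log} gives
\begin{equation}\label{eq:rate}
\kappa_+T=-2\log u+R,\qquad R\in C^{m-1},
\end{equation}
so that $1/T=\kappa_+\hat u/(2+\hat uR)$. Compose $(\ev_-,\ev_+)$ with a smooth local retraction of $X\times X$ onto $Z$. By Proposition~\ref{prp:local}(i), this map and $1/T$ form a $C^{m-1}$ coordinate system in either chart. The claim follows, because $\sigma_{s,t}$ moves the end points by the flow and replaces $1/T$ by $1/(T+s+t)$.

Now suppose that $\g$ is broken at $p\in\Sigma$. Then both boxes are at birth-death points. We regard the parameters of $\sigma_{s,t}\g'$ in the second box, marked by primes, as continuous functions of $(s,t,x_0,y_1,\beta,u,w,r)$. We work near the given point, at which $r=0$, and until the last step we use the old coordinates $u,w$. By Proposition~\ref{prp:local}(iii), the functions $u',w',r'$ have the same zero sets as $u,w,r$, respectively.

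\smallskip\noindent\emph{Step 1: $x_0',y_1',\lambda',\beta',z_0',z_1'$ are $C^{m-1}$.}
All but the last are coordinates of the end points. By \eqref{eq:ends}, $z_1'$ differs from such a coordinate by a component of $F'(x_0',y_1',c_0',T+s+t)$. This is $C^{m-1}$ near $r=0$ by Lemmas~\ref{lem:bvp} and~\ref{lem:flat}.

\smallskip\noindent\emph{Step 2: $u'^2$ and $w'^2$ are $C^{m-2}$.}
If $D'=z_1'-z_0'$ is nonzero at the given point, this follows from \eqref{eq:uw}. Otherwise $u'=w'=0$ and $u=w=0$ there. On $\{u=w=0\}$ we have $D'=-2\sqrt{\lambda'}$ and $\lambda=r^2$. The functions $\lambda,\lambda'$ on $B$ define the same hypersurface and are positive on the same side. So $\partial_rD'<0$ at the given point. On $\{r=0\}$ we have $D'=(u'+w')^2\ge0$. Hence $D'$ has exactly one zero $r=r_*\ge0$ on each nearby segment in the $r$-direction, and $r_*$ is a $C^{m-1}$ function of the other variables.

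By \eqref{eq:uw}, the $C^{m-1}$ function $z_0'^2-\lambda'=D'u'^2$ also vanishes at $r=r_*$. Hadamard's lemma writes this function and $D'$ as products of $r-r_*$ with $C^{m-2}$ functions, and the factor for $D'$ has no zeros. So $u'^2$ is $C^{m-2}$. The same argument applies to $w'^2$.

\smallskip\noindent\emph{Step 3: $u'^2=\varphi u^2$ and $w'^2=\psi w^2$ with positive $C^{m-4}$ functions $\varphi,\psi$.}
We treat $u$, and may assume that $u=0$ at the given point. At upper critical points near $p$, the number $\kappa_+$ is the only eigenvalue of $\rd v$ on the vertical tangent space that is close to zero. So it is the same for both boxes. Near any point with $u=0$ and $w,r>0$, equation \eqref{eq:rate} for the two boxes then shows that $u'^2=O(u^2)$. These points are dense in the face $u=0$. By Step 2, $u'^2$ and its $u$-derivative vanish on the whole face. Taylor's formula gives $u'^2=\varphi u^2$ with $\varphi\in C^{m-4}$. Exchanging the two boxes shows that $u^2/u'^2$ is locally bounded, so $\varphi>0$.

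\smallskip\noindent\emph{Step 4.}
Now $u'=u\sqrt\varphi$, $w'=w\sqrt\psi$ and $r'=z_0'+u'(u'+w')$ are $C^{m-4}$. They remain so in the coordinates $\hat u,\hat w$. Finally
\[
\hat u'=\frac{\hat u}{1-\frac12\hat u\log\varphi},\qquad \hat w'=\frac{\hat w}{1-\frac12\hat w\log\psi}
\]
are $C^{m-4}$ in these coordinates as well.
\end{proof}

\section{Charts for the compactified trajectory spaces}\label{sec:global}

In this section $f$ is generalized Morse--Bott. We first construct $C^{m-4}$ atlases and then let $m\to\infty$.

\subsection{Finite ends}

A \emph{presentation} of a trajectory $\g$ of positive length consists of the following data. First, small hypersurfaces $H_1,\dots,H_{l-1}$ transverse to $v$, through distinct regular points of $\g$ other than its end points, which cut $\g$ into pieces $\g^1,\dots,\g^l$. Second, for each piece an elementary chart of order $m$ containing it, with domain $P_i$. Presentations exist, since we can cut each middle flow line once. Consider
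\[
{\rm Ev}:P_1\times\dots\times P_l\longrightarrow(X\times X)^{l-1},\qquad (\g^i)\longmapsto\bigl(\ev_+\g^i,\ev_-\g^{i+1}\bigr)_i,
\]
and let $\Delta$ be the product of the diagonals of the $H_i\times H_i$. By Lemma~\ref{lem:top}, cutting identifies a neighborhood of $\g$ with an open subset of ${\rm Ev}^{-1}(\Delta)$.

Call the presentation \emph{regular} if the restriction of ${\rm Ev}$ to the stratum through $(\g^i)$ is transverse to $\Delta$ at that point. The implicit function theorem then solves the equations for some of the variables along this stratum. This gives a $C^{m-1}$ chart with corners near $\g$, whose corner coordinates are those of the $P_i$. The same data are a regular presentation of all nearby trajectories.

A piece of a presentation can be broken twice, namely if $u=w=0<r$. The next lemma allows us to cut such a piece.

\begin{lem}\label{lem:twice}
Let $\g$ be broken twice and lie in an elementary chart. A presentation of $\g$ with a single cut, on the middle flow line, is regular. Near $\g$ its chart is $C^{m-4}$ compatible with the elementary chart.
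\end{lem}

\begin{proof}
By Proposition~\ref{prp:compare} we may shorten the two pieces at their outer ends, and so assume that the elementary chart is $\Phi$. On $Z$ near $\g^1$, the map $\ev_+$ is a submersion to $\{x=0\}$. Near $\g^2$, the map $\ev_-$ is a submersion to $\{y=0\}$. Both manifolds are tangent to $v$ and they are transverse, so the presentation is regular.

In the chart of the presentation, $\ev_\pm$ and $\ev_H$ are $C^{m-1}$. If $T_1,T_2$ are the lengths of the pieces, then $1/T_1$ and $1/T_2$ define the two faces, as shown in the proof of Proposition~\ref{prp:compare}. For an unbroken trajectory let $z_0,z_*,z_1$ be the $z$-coordinates of its center trajectory at the times $0$, $T_1$, $T_1+T_2$. Apply \eqref{eq:ends} and Lemma~\ref{lem:bvp} to the first piece and to the whole trajectory. It follows that $z_0,z_*,z_1$ extend to $C^{m-1}$ functions in this chart. At $\g$ they satisfy $\mu=z_0>z_*>z_1=-\mu$. By \eqref{eq:partial} and \eqref{eq:uw}, we have modulo $C^{m-1}$ functions
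\[
\kappa_+T_1\equiv-\log(\mu-z_0)\equiv-2\log u,\qquad \kappa_-T_2\equiv-\log(\mu+z_1)\equiv-2\log w .
\]
So $\hat u,\hat w$ are $C^{m-1}$ defining functions of the two faces. The remaining parameters $x_0,y_1,\beta$ and $r=z_0+u(u+w)$ are $C^{m-1}$ too. Thus the transition map to $P$ is $C^{m-1}$. On the corner it is a local diffeomorphism, since $(x_0,y_1,b)$ are coordinates there in both charts. Its differential at $\g$ is therefore invertible.
\end{proof}

\begin{prp}\label{prp:atlas}
A presentation of $\g$ is regular if and only if $\g$ is transverse. In that case any two presentations give $C^{m-4}$ compatible charts near $\g$. In particular, the transverse trajectories form an open set.
\end{prp}

\begin{proof}
We simplify a given presentation by two moves. Each exchanges one factor $P_i$ and a transversely cut out fiber product of two factors, by a local $C^{m-4}$ diffeomorphism that preserves the underlying trajectory. So it changes neither regularity nor the $C^{m-4}$ structure near $\g$.

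The first move cuts a twice broken piece, using Lemma~\ref{lem:twice}. After this all pieces are broken at most once. The second move merges an unbroken piece with a neighbor. Say that $\g^{i+1}$ is unbroken. The fiber product of $P_i$ and $P_{i+1}$ consists of the pairs $(\g',t)$ with $\g'\in P_i$ and $\ev_+\g'\in H_i$, where $t$ is the length of the unbroken piece. The merged piece is $\sigma_{0,t}\g'$, and $t$ is a smooth function of its final point. By Proposition~\ref{prp:compare}, merging and its inverse are $C^{m-4}$.

These moves lead to a presentation with one cut on each middle flow line and no other cuts. The relevant stratum is then open in a product of copies of $Z$. Since end points can be moved along the flow, the image of the differential of ${\rm Ev}$ on this stratum contains $(v,0)$ and $(0,v)$ in each factor $X\times X$. So transversality to $\Delta$ is equivalent to transversality to the product of the diagonals of $X\times X$, which is Definition~\ref{def:trans}.

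Two presentations of this last kind are related by applying maps $\sigma_{s,t}$ to the pieces, with $s,t$ smooth functions of the end points. By Proposition~\ref{prp:compare} the transition map is $C^{m-4}$.
\end{proof}

Assume for the rest of this section that the family is transverse. Then $\cM(X,X)$ and the charts of the presentations form a $C^{m-4}$ atlas of $\bM(X,X)$. By Proposition~\ref{prp:local}(iii), the number of vanishing corner coordinates is the depth. The maps $\ev_\pm$ are $C^{m-4}$. So is $\ev_H$, since we may use a presentation with a cut at $H$. The immersion property in Theorem~\ref{thm:main}(ii) follows from Proposition~\ref{prp:local}(i).

\subsection{Infinite ends and boundary faces}

In the chart of a presentation, the splittings correspond to the faces $\tau=0$, $u=0$ and $w=0$ of the factors $P_i$. On such a face we sort the other variables of the factor as follows.
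\[
\begin{array}{c|c|c|c}
\text{face}&\text{incoming}&\text{coordinates on }\hC&\text{outgoing}\\ \hline
\tau=0&x_0&c_0&y_1\\
u=0&x_0&r,\ \beta&y_1,\ \hat w\\
w=0&x_0,\ \hat u&r,\ \beta&y_1
\end{array}
\]
By \eqref{eq:octant} and \eqref{eq:ends}, the part of the piece after the splitting does not depend on the incoming variables. The part before the splitting does not depend on the outgoing variables. The splitting point is continuous on the closed face, so splitting at $\hat p$ is a closed condition on $(\hat p,\g)$. Hence all spaces $\bM(\cU_-,\cU_+)$ are proper over $B$, by Lemma~\ref{lem:top}.

Let $(\hat p,\g)\in\bM(\hC,X)$ and choose a presentation of $\g$. The marked splitting belongs to a face of $P_1$, and the incoming variables do not enter ${\rm Ev}$. So the corresponding face of $\bM(X,X)$ is locally a product $I\times O$, where $I$ is the domain of the incoming variables and $O$ is a manifold with corners. The condition that the trajectory starts at the splitting point reads $x_0=0$, together with $u=\sqrt{2r}$ in the third row. It defines the graph of a continuous map $O\to I$. We use $O$ as a chart of $\bM(\hC,X)$.

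The projection $I\times O\to O$ does not depend on the presentation: it replaces everything before the splitting by a constant flow line. A function on $O$ is $C^{m-4}$ if and only if its pullback to $I\times O$ is. By Proposition~\ref{prp:atlas} this condition is independent of the presentation. So the charts $O$ are $C^{m-4}$ compatible.

For $\bM(X,\hC)$ we discard in the same way the outgoing variables of the last factor. For $\bM(\hC,\hC)$ we do both, on the intersection of the two marked faces. If both marks lie in the same piece, then this intersection is $\{u=w=0\}$ and the remaining variables are $(r,\beta)$.

In all cases the remaining corner coordinates correspond to the inner splittings and to the breakings at $\Sigma$. This gives Theorem~\ref{thm:main}(i), and (ii) follows in class $C^{m-4}$ as before. Consider finally the face of an inner splitting. The matching equations before it do not involve its outgoing variables, and those after it do not involve its incoming variables. The two groups of equations therefore define charts of $\bM(\cU_-,\hC)$ and $\bM(\hC,\cU_+)$ of the kind just constructed. Here the bound $\sqrt{2r}<\ep$ ensures that each half, completed by a constant flow line, still lies in the same elementary chart. The two charts share exactly the coordinates on $\hC$. So cutting is a $C^{m-4}$ immersion. It is a bijection onto the fiber product, with inverse given by concatenation, and it is proper. This proves (iii) in class $C^{m-4}$.

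\subsection{From finite to infinite differentiability}

The boxes may shrink to points as $m\to\infty$, so none of the above charts need be of class $C^\infty$. The following lemma deals with this.

\begin{lem}\label{lem:smooth}
Let $M$ be a metrizable space with maximal $C^j$ atlases with corners $\cA_j$, for $j\ge1$, such that $\cA_{j+1}\subset\cA_j$. Then $\bigcap_j\cA_j$ is a $C^\infty$ atlas of $M$.
\end{lem}

\begin{proof}
We must show that the charts in the intersection cover $M$. Take a chart $(\xi_1,\dots,\xi_d):U\to[0,\infty)^l\times\R^{d-l}$ in $\cA_1$, centered at a given point, and fix $i$. Let $V_j$ be the Fr\'echet space of functions on $U$ that are $C^j$ with respect to $\cA_j$ and, if $i\le l$, vanish on $\{\xi_i=0\}$. The inclusion $V_{j+1}\to V_j$ is continuous and has dense image. To see density, use a partition of unity to reduce to a chart in $\cA_{j+1}$. There, approximate by a smooth function and, if necessary, subtract the pullback of its restriction to the face.

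The abstract Mittag-Leffler theorem \cite[II, \S3.5]{Bo} states that the inverse limit of a sequence of complete metric spaces, under continuous maps with dense images, has dense image in each of them. So there is $\xi_i'\in\bigcap_jV_j$ arbitrarily close to $\xi_i$ in $V_1$. For $i\le l$ it vanishes on the $i$-th face and has positive inward derivative at the given point. By the inverse function theorem, $(\xi_1',\dots,\xi_d')$ is a chart in $\cA_1$ on a smaller neighborhood. A $C^1$ diffeomorphism of class $C^j$ is a $C^j$ diffeomorphism. Hence this chart lies in every $\cA_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\bM(\cU_-,\cU_+)$ is metrizable and proper over $B$, hence second countable. Let $\cA_j$ be the maximal $C^j$ atlas containing all charts constructed above with $m=j+4$. It depends only on $(f,g)$. A box of order $m+1$ is also one of order $m$, so $\cA_{j+1}\subset\cA_j$. Lemma~\ref{lem:smooth} provides the smooth structure. Properties (i)--(iii) have been proved in class $C^j$ for every $j$, so they hold in class $C^\infty$.
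\end{proof}

\section{Generic families}\label{sec:generic}

\subsection{Transversality}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By \cite[Theorem 1.1.1]{EM}, every foliated manifold carries a function whose restrictions to the leaves have only nondegenerate ($A_1$) and cubic ($A_2$) singularities. On the compact manifold $X$ this is an open condition. By multijet transversality, a small perturbation makes all $A_2$ points versally unfolded and gives $\pi|_\Sigma$ normal crossings. This yields $f$.

Now fix such an $f$ and a metric $g$. A finite dimensional space $\Lambda$ of symmetric tensors on the fibers defines an extended family, with metrics $g+\ell$, over the product of $B$ and a neighborhood of $0\in\Lambda$. It is again generalized Morse with normal crossings. Let $\g$ be a trajectory of $g$, broken at $p_1,\dots,p_k$, and consider the map \eqref{eq:trans} for the extended family.

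The space $T_{\g^i}Z$ projects onto the tangent space of the base if $p_i$ is nondegenerate, and onto $\rd\pi(T_{p_i}\Sigma)$ otherwise. The $p_i$ are distinct, so by normal crossings \eqref{eq:trans} is surjective modulo vertical vectors. Thus $\g$ is transverse exactly if the image contains all vertical vectors. This property persists when $\Lambda$ is enlarged.

Choose a point on the $i$-th middle flow line before $q_i$. Since $\nabla f\ne0$ there, every vertical vector field supported near this point is the first variation of $v$ under a variation of $g$ with the same support. We can therefore move $\ev_+(\g^i)$, to first order, by any vertical vector, while keeping $\ev_-(\g^i)$ fixed. The other pieces are not affected, because $f$ decreases strictly along $\g$. So some finite dimensional $\Lambda$ makes $\g$ transverse.

By Proposition~\ref{prp:atlas} and Lemma~\ref{lem:top}, a single $\Lambda$ works for all trajectories of $g$, and then for all trajectories of $g+\ell$ with $\ell$ small. In the extended family $Z\to\Lambda$ is a submersion. By the parametric transversality theorem, $(f,g+\ell)$ is transverse for almost every small $\ell$.
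\end{proof}

\subsection{The obstruction at a cusp}

\begin{rmk}\label{rmk:generic}
Functions that are generic in our sense contain a residual set. Normal crossings follow from multijet transversality. Critical points are generically isolated in their fibers, because germs that are not finitely determined have infinite codimension \cite{T}.

For the last condition, consider a critical $4$-jet that is not of type $A_1$ or $A_2$. Its cubic term vanishes on a nonzero vector $e$ in the kernel of the Hessian, since a real cubic form in two or more variables has a nontrivial zero. Perturb the quadratic term so that its kernel is $\R e$, and then perturb the quartic term. This shows that the jet is a limit of jets of type $A_3$. Choose a Whitney stratification of the critical $4$-jets, invariant under coordinate changes, in which the types $A_1,A_2,A_3$ are unions of strata. For a residual set of $f$ the fiberwise jet is transverse to it. Then all $A_2$ and $A_3$ points are versally unfolded. By local triviality of Whitney stratifications \cite{GWPL}, every other degenerate point is a limit of $A_3$ points.
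\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
That (i) implies (ii) follows from Theorems~\ref{thm:main} and~\ref{thm:exist}. Suppose that (ii) holds and (i) fails. Since $f$ is generic, it has a cusp point $p$. Lemma~\ref{lem:top} applies, and so does the construction of elementary charts at nondegenerate and birth-death points.

The trajectory $\g_p$ is a limit of unbroken constant trajectories. So it has arbitrarily small chart neighborhoods $V\cong[0,1)^l\times(-1,1)^{n+1-l}$ centered at $\g_p$. We take $V$ so small that its trajectories have positive length and lie in the domain of \eqref{eq:cusp} and in a box at $p$. Let $E_1,\dots,E_l$ be the components of the codimension one stratum of $V$. They are open $n$-cells, and the closures of any two meet in a set of dimension $n-1$.

We first bound the dimension of $Y\cap V$. Over $\{\lambda_1=\lambda_2=0\}$ the only critical point near $p$ in each fiber is the cusp point. So $Y\cap V$ is the closed subset of $V$ formed by the trajectories of infinite length over this set. In the box at $p$, the center equation over such a parameter has exactly one zero. It changes sign there, because over suitable nearby parameters it has exactly one zero and this zero is simple. The zero is thus attracting for all these parameters or repelling for all of them. In either case one specified half of a broken center trajectory is constant. A trajectory in $Y\cap V$ is therefore determined by $x_0$, $y_1$, $\beta$ and one of $z_0,z_1$. These are $n-2$ continuous real functions on a $\sigma$-compact metric space, so $\dim(Y\cap V)\le n-2$. The complement of a set of dimension at most $n-2$ in a connected $n$-manifold is connected and dense \cite[Chapter IV]{HW}. This applies to each $E_i\setminus Y$.

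Near $p$ the set $\Sigma$ has two sheets $\Sigma_1,\Sigma_2$. In the coordinates \eqref{eq:cusp} they are given by
\[
x=y=0,\qquad \lambda_1=\mp6z^2,\qquad \lambda_2=\pm8z^3,
\]
with $z>0$ and $z<0$, respectively. Let $\cS_j\subset V$ be the set of trajectories that are broken once, at a point of $\Sigma_j$, and are slow on both sides. Such trajectories can have arbitrarily small diameter, so $\cS_j\ne\emptyset$. The trajectories of depth one in $V\setminus Y$ fall into three disjoint classes: $\cS_1$, $\cS_2$, and those broken at a nondegenerate point. By Proposition~\ref{prp:local} each class is open in their union. By (ii) this union is $\bigcup_i(E_i\setminus Y)$.

Since the sets $E_i\setminus Y$ are connected, there are $i_1\neq i_2$ with $E_{i_j}\setminus Y\subset\cS_j$. Taking closures in $V$, we obtain
\[
\overline{E_{i_1}}\cap\overline{E_{i_2}}\subset\overline{\cS_1}\cap\overline{\cS_2}\subset Y\cap V .
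\]
The last inclusion holds because the closures of $\pi(\Sigma_1)$ and $\pi(\Sigma_2)$ meet only where $\lambda_1=\lambda_2=0$. The set on the left has dimension $n-1$, and the one on the right has dimension at most $n-2$. This is a contradiction.
\end{proof}

\end{document}
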